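\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rowspan}{rowspan}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{The equality case of Liu's conjecture for permutation diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu's conjecture predicts that the diagram variety of the Rothe diagram of a permutation $w$ has the Stanley symmetric function $F_w$ as its cohomology class. Pawlowski showed that $F_w$ is an upper bound for this class, and that the bound can be strict. We prove that it is attained if and only if the diagram variety is cut out, as a set, by Pl\"ucker coordinates. It follows that equality is preserved by passing to patterns, and fails for almost all permutations.

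For permutations built from vexillary ones by direct and skew sums, we show that there are exactly four minimal obstructions to equality, corresponding to the affine Dynkin diagrams $\tilde D_4,\tilde E_6,\tilde E_7,\tilde E_8$. For all permutations, we show that the class has the same support as $F_w$, and find the best bound on its coefficients that does not depend on $w$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Liu's conjecture for permutation diagrams}

By a \emph{diagram} we mean a subset $D \subseteq [k]\times[m]$, where $[k]=\{1,\ldots,k\}$ and the ambient rectangle is part of the data. Its \emph{diagram variety} $X_D$ is the closure in the Grassmannian $\Gr_k(k+m)$ of
\[
X_D^\circ=\{\rowspan\,[A\mid I_k] : A\in M_{k,m},\ A_{ij}=0 \text{ for } (i,j)\in D\}.
\]
We work over $\CC$. Partitions $\lambda$ give Schubert varieties, and we put $\sigma_\lambda=[X_\lambda]$. Let $\phi$ be the linear map taking the Schur function $s_\lambda$ to $\sigma_\lambda$ if $\lambda$ fits in the rectangle, and to $0$ otherwise. Let $s_D$ be the Frobenius characteristic of the Specht module of $D$.

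Liu \cite{liu} conjectured that $[X_D]=\phi(s_D)$, and proved this when the complement of $D$ is a skew shape or a forest. Billey and Pawlowski \cite{bp} added the complements of multiplicity-free permutation diagrams. Pawlowski \cite{paw} then found that the conjecture fails for four cells on a diagonal. He also studied the \emph{Rothe diagrams}
\[
D(w)=\{(i,j)\in[n]\times[n] : j<w(i),\ i<w^{-1}(j)\},\qquad w\in S_n .
\]
For these, $s_{D(w)}$ is the Stanley symmetric function $F_w$, in the conventions of \cite{paw}; see \cite{rs}. He proved that $\phi(F_w)-[X_{D(w)}]$ is a nonnegative combination of Schubert classes, which is nonzero for $w=21436587$. Our first result says exactly when this difference vanishes.

\begin{thm*}[Theorem~\ref{thm:criterion}]
For any permutation $w$, we have $[X_{D(w)}]=\phi(F_w)$ if and only if $X_{D(w)}$ is the common zero set in the Grassmannian of the Pl\"ucker coordinates vanishing on it.
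\end{thm*}

Pawlowski explained his counterexample by exhibiting a second component of this zero set. The theorem shows that every failure for a permutation diagram has this cause, and that every extra component, whatever its dimension, causes a failure. It also implies that equality passes from $w$ to its patterns, and so holds for only exponentially many of the $n!$ permutations in $S_n$ (Corollary~\ref{cor:patterns}).

\subsection{Forbidden subdiagrams}

A \emph{subdiagram} of $D$ is a diagram obtained by deleting rows and columns and then permuting those that remain. Write $D_1\cdot D_2$ for the diagram having $D_1$ and $D_2$ as diagonal blocks, and call the following four diagrams \emph{forbidden}:
\begin{align*}
\mathsf D_4&=(1)\cdot(1)\cdot(1)\cdot(1), & \mathsf E_7&=(3,2,1)\cdot(3,2,1)\cdot(2,2),\\
\mathsf E_6&=(2,1)\cdot(2,1)\cdot(2,1), & \mathsf E_8&=(5,4,3,2,1)\cdot(4,4,2,2)\cdot(3,3,3).
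\end{align*}
In each case the numbers of distinct parts of the factors are the arm lengths of the affine Dynkin diagram of the same name. The first is Pawlowski's counterexample.

\begin{thm*}[Theorem~\ref{thm:ADE}]
Suppose $w$ is obtained from vexillary permutations by repeated direct and skew sums; for instance, $w$ may be any separable permutation. Then $[X_{D(w)}]=\phi(F_w)$ if and only if $D(w)$ has no forbidden subdiagram.
\end{thm*}

The same four Dynkin diagrams govern the classification of multiple flag varieties of finite type by Magyar, Weyman, and Zelevinsky \cite{mwz}. Another close precedent is due to Cerulli Irelli, Feigin, and Reineke \cite[\S3]{cfr}, who proved that analogous degenerations of quiver Grassmannians are irreducible for Dynkin quivers. Our proof uses neither result.

For arbitrary permutations our criterion remains geometric. Further minimal obstructions exist (Example~\ref{ex:zigzag}), and we have not determined them, or whether there are finitely many.

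\subsection{The size of the coefficients}

When equality fails, one can ask how much of $F_w$ is lost. For a partition with Frobenius coordinates $\lambda=(\alpha_1,\ldots,\alpha_s\mid\beta_1,\ldots,\beta_s)$, set
\[
\mult(\lambda)=\det\left[\binom{\alpha_i+\beta_j}{\alpha_i}\right]_{i,j=1}^s .
\]

\begin{thm*}[Theorem~\ref{thm:bounds}]
If $F_w=\sum a_\lambda s_\lambda$ and $[X_{D(w)}]=\sum c_\lambda\sigma_\lambda$, then
\[
\min(a_\lambda,1)\le c_\lambda\le\min(a_\lambda,\mult(\lambda)).
\]
For $w=2143\cdots(2d)(2d-1)$, we have $c_\lambda=\mult(\lambda)$ for every partition $\lambda$ of $d$.
\end{thm*}

This determines all rectangular coefficients for all $w$. It also gives the class of a diagonal of any length; the diagonal of length five is left open in \cite[\S2]{paw}.

\section{Pl\"ucker equations of diagram varieties}

Let $e_1,\ldots,e_{m+k}$ be the standard basis of $\CC^{m+k}$, and let $W=\langle e_1,\ldots,e_m\rangle$. We identify the chart $\cA=\{V\in\Gr_k(k+m):V\cap W=0\}$ with $M_{k,m}$ through $A\mapsto\rowspan\,[A\mid I_k]$. For $I\subseteq[k]$ and $J\subseteq[m]$, put
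\[
T_{I,J}=J\cup\{m+i: i\in[k]\setminus I\},\qquad R_{I,J}=\langle e_t:t\notin T_{I,J}\rangle .
\]
If $\#I=\#J$, let $p_{I,J}$ be the Pl\"ucker coordinate in columns $T_{I,J}$. Its value on $[A\mid I_k]$ is $\pm\det A_{I,J}$.

\begin{defn}
Let $Y_D\subseteq\Gr_k(k+m)$ be the common zero set of the Pl\"ucker coordinates which vanish on $X_D$. A \emph{block} of $D$ is a pair $(I,J)$ of nonempty sets with $I\times J\subseteq D$.
\end{defn}

Clearly $X_D\subseteq Y_D$, and the $1\times1$ minors show that $Y_D\cap\cA=X_D^\circ$.

\begin{lem}\label{lem:blocks}
A point $V$ lies in $Y_D$ if and only if
\begin{equation}\label{eq:block}
\dim(V\cap R_{I,J})\ge\#I
\end{equation}
for every block $(I,J)$ of $D$.
\end{lem}

\begin{proof}
Inequality \eqref{eq:block} says that the columns $T_{I,J}$ of a matrix for $V$ have rank at most $k-\#I$. Equivalently, every Pl\"ucker coordinate using more than $k-\#I$ of these columns vanishes at $V$. For a block this holds on $X_D^\circ$, since the rows indexed by $I$ lie in $R_{I,J}$. Hence it holds on $Y_D$.

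Conversely, suppose $p_{I',J'}$ vanishes on $X_D$. By the Frobenius--K\"onig theorem there is a block with $I\subseteq I'$, $J\subseteq J'$ and $\#I+\#J>\#I'$. Then $\#(T_{I',J'}\cap T_{I,J})=\#J+k-\#I'>k-\#I$, so \eqref{eq:block} forces $p_{I',J'}(V)=0$.
\end{proof}

Note that \eqref{eq:block} is automatic when $I$ or $J$ is empty, and that it remains true when $I$ and $J$ are replaced by subsets.

\begin{lem}\label{lem:hereditary}
If $X_D=Y_D$, then $X_{D'}=Y_{D'}$ for every subdiagram $D'$ of $D$.
\end{lem}

\begin{proof}
Say $D'$ has rows $I'$ and columns $J'$. View $V'\in Y_{D'}$ as a subspace of $\langle e_j,e_{m+i}:j\in J',\,i\in I'\rangle$, and let $V=V'\oplus\langle e_{m+i}:i\notin I'\rangle$. Then $p_{I,J}(V)=\pm p_{I,J}(V')$ for $I\subseteq I'$ and $J\subseteq J'$, while all other coordinates of $V$ vanish. Thus $V\in Y_D=X_D$. The map $A\mapsto A_{I',J'}$ is, up to signs, the projection onto these Pl\"ucker coordinates. It is therefore regular at $V$, with value $V'$. As it sends $X_D^\circ$ into $X_{D'}^\circ$, we get $V'\in X_{D'}$.
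\end{proof}

Call $D$ \emph{$r$-thin} if $\#I+\#J\le r$ for each of its blocks. The next lemma extends the argument given for $\mathsf D_4$ in \cite[\S2]{paw}.

\begin{lem}\label{lem:dense}
If $r\ge1$ and $D$ is $r$-thin with at least $r^2$ cells, then $X_D\ne Y_D$.
\end{lem}

\begin{proof}
Every row and column has fewer than $r$ cells, so $k,m>r$. The Schubert variety $\{V:\dim(V\cap W)\ge r\}$ thus has codimension $r^2\le\#D$. It misses $X_D^\circ$, so it cannot lie in $X_D$, which is irreducible of codimension $\#D$. But it lies in $Y_D$, because its points satisfy $\dim(V\cap R_{I,J})\ge r-\#J\ge\#I$.
\end{proof}

A partition is $r$-thin exactly when $i+j\le r$ for all its cells $(i,j)$. Lemma~\ref{lem:dense} therefore applies to $\mathsf D_4,\mathsf E_6,\mathsf E_7,\mathsf E_8$, with $r=2,3,4,6$ respectively.

\section{A criterion for equality}

For $w\in S_n$ and $0\le p,q\le n$, define
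\[
I_{pq}=\{i\le p:w(i)>q\},\qquad J_{pq}=\{j\le q:w^{-1}(j)>p\},\qquad R_{pq}=R_{I_{pq},J_{pq}} .
\]
Then $I_{pq}\times J_{pq}\subseteq D(w)$. Every block $(I,J)$ of $D(w)$ is contained in such a product: take $p=\max I$ and $q=\max J$. By Lemma~\ref{lem:blocks},
\begin{equation}\label{eq:Yw}
Y_{D(w)}=\{V:\dim(V\cap R_{pq})\ge\#I_{pq}\text{ for all }p,q\}.
\end{equation}

\subsection{Degenerating a graph Schubert variety}

Let $\Sigma_w\subseteq\Gr_n(2n)$ be the closure of the set of rowspans of full rank matrices whose $i$th row is supported in columns $w(i),\ldots,n+i$. This is a graph Schubert variety, and $[\Sigma_w]=\phi(F_w)$ by \cite[\S6]{kls} or \cite[\S4]{paw}.

Let $\dot w$ be the permutation matrix with $1$'s in the positions $(i,w(i))$, and let $B_-,B_+$ be the groups of invertible lower and upper triangular matrices. A general matrix with the support above is $[\dot wb_+\mid b_-]$ with $b_\pm\in B_\pm$. So the orbit $O_w=B_-\dot wB_+\subseteq\cA$ is a smooth dense open subset of $\Sigma_w$. Its tangent space at $\dot w$ is spanned by the matrix units weakly below a $1$ in its column or weakly right of a $1$ in its row. That is, the tangent space is $X_{D(w)}^\circ$.

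The following proof uses a one-parameter version of Pawlowski's degeneration.

\begin{prop}\label{prop:degeneration}
We have $\phi(F_w)=[X_{D(w)}]+[Z']$, where $Z'$ is an effective cycle supported in $Y_{D(w)}\setminus\cA$.
\end{prop}

\begin{proof}
For $t\neq0$, let $\gamma_t$ send $e_i$ to $t^{-1}e_i$ and $e_{n+i}$ to $e_{n+i}-t^{-1}e_{w(i)}$, for $i\in[n]$. Let $Z$ be the flat limit of $\gamma_t\Sigma_w$ as $t\to0$, so that $[Z]=\phi(F_w)$. On $\cA$ we have $\gamma_t(A)=(A-\dot w)/t$. Thus the scheme $Z\cap\cA$ is the tangent cone of $\Sigma_w$ at the smooth point $\dot w$, which is $X_{D(w)}^\circ$ with its reduced structure.

It remains to show that the support of $Z$ lies in $Y_{D(w)}$. Let $E=\langle e_{q+1},\ldots,e_{n+p}\rangle$. The rows indexed by $I_{pq}$ show that $\dim(V\cap E)\ge\#I_{pq}$ for $V\in\Sigma_w$. The limit of $\gamma_tE$ is spanned by the $e_j$ with $j>q$, the $e_{n+i}$ with $i\le p$ and $w(i)>q$, and the $e_{w(i)}$ with $i\le p$ and $w(i)\le q$. This is $R_{pq}$, so semicontinuity and \eqref{eq:Yw} finish the proof.
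\end{proof}

\subsection{Degrees of cones}

Proposition~\ref{prop:degeneration} does not show that a point of $Y_{D(w)}\setminus X_{D(w)}$ forces $Z'\ne0$. For that we compare degrees. Given a subvariety $X\subseteq\Gr_k(k+m)$, let $\hat X\subseteq M_{k,k+m}$ be the closure of the cone of full rank matrices with rowspan in $X$.

\begin{lem}\label{lem:cone}
If $X$ is irreducible and $[X]=\sum c_\lambda\sigma_\lambda$, then $\deg\hat X=\sum c_\lambda s_\lambda(1^k)$.
\end{lem}

\begin{proof}
Let $\mathcal V$ be the tautological bundle on $X$. The natural map $\PP(\mathcal V^{\oplus k})\to\PP(\hat X)$ is birational, so $\deg\hat X=\int_Xc(\mathcal V)^{-k}$ by the definition of Segre classes \cite[Chapter 3]{fulton}. The Cauchy identity gives $c(\mathcal V)^{-k}=\sum_\mu s_\mu(1^k)\sigma_\mu$. Hence $\deg\hat X=\sum c_\lambda s_{\lambda^\vee}(1^k)$, where $\lambda^\vee$ is the complementary partition. The $\GL_k$-modules indexed by $\lambda$ and $\lambda^\vee$ are dual up to a power of the determinant, so they have the same dimension.
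\end{proof}

Let $D_j=\{i:(i,j)\in D\}$, and write $g_1,\ldots,g_k$ for the rows of $g\in\GL_k$. Magyar's \emph{configuration variety} $\cF_D$ \cite{magyar} is the closure in $\prod_j\Gr_{\#D_j}(k)$ of the set of tuples
\[
U(g)=\bigl(\langle g_i:i\in D_j\rangle\bigr)_{j\in[m]} .
\]
A tuple $U=(U_j)$ determines a nonzero vector $\xi_U\in\bigotimes_j\bigwedge^{\#D_j}\CC^k$ up to scale, namely the tensor product of its Pl\"ucker vectors. Let $\cS_D$ be the span of the $\xi_U$ with $U\in\cF_D$.

This space is already spanned by the vectors $\bigotimes_j\bigwedge_{i\in D_j}g_i$. Since a symmetric power is spanned by powers of vectors, $\cS_D$ is the image of $(\CC^k)^{\otimes D}$ under symmetrizing the rows of $D$ and then antisymmetrizing its columns. So $\dim\cS_D=s_D(1^k)$ by Schur--Weyl duality. Every Schur function in $s_D$ occurs both in a product of $k$ complete symmetric functions and in a product of $m$ elementary ones, so its partition fits in $[k]\times[m]$. Lemma~\ref{lem:cone} now shows that
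\begin{equation}\label{eq:degree}
[X_D]=\phi(s_D)\quad\Longrightarrow\quad\deg\hat X_D=\dim\cS_D .
\end{equation}

\begin{defn}
Let $P\in M_{k,k+m}$ have columns $P_1,\ldots,P_{m+k}$. We say $U\in\cF_D$ is \emph{compatible} with $P$ if, for each $j$ and each row vector $x\in U_j$, we have $xP_j=0$ and $xP_{m+i}=0$ for all $i\notin D_j$.
\end{defn}

For instance, $U(g)$ is compatible with $g^{-1}[A\mid I_k]$ whenever $A\in X_D^\circ$. The next proof adapts the usual orthogonality argument for eigenvectors of a multiparameter eigenvalue problem \cite{atkinson}.

\begin{prop}\label{prop:strict}
Suppose some member of $\cF_D$ is compatible with a full rank matrix $P^0$ whose rowspan is not in $X_D$. Then $[X_D]\ne\phi(s_D)$.
\end{prop}

\begin{proof}
Let $N=\deg\hat X_D$. Since $P^0\notin\hat X_D$, the hyperplanes through $P^0$ have no base points on the projective closure of $\hat X_D$. Let $\Lambda\subseteq M_{k,k+m}$ be a general linear subspace of dimension $\#D$. By Bertini's theorem, $P^0+\Lambda$ meets $\hat X_D$ transversely in $N$ points $P^1,\ldots,P^N$, each of the form $g^{-1}[A\mid I_k]$ with $A\in X_D^\circ$. Let $U^1,\ldots,U^N$ be the corresponding tuples $U(g)$, and let $U^0\in\cF_D$ be compatible with $P^0$. By \eqref{eq:degree}, it suffices to show that $\xi_{U^0},\ldots,\xi_{U^N}$ are linearly independent.

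Fix $a\ge1$ and write $P^a=g^{-1}[A\mid I_k]$. For $Q\in M_{k,k+m}$ and $j\in[m]$, define the column vector
\[
\chi_j(Q)=Q_j-\sum_{i\notin D_j}A_{ij}Q_{m+i} .
\]
This is linear in $Q$, and $\chi_j(P^a)=0$. Given row vectors $x_{ij}\in\CC^k$ for $(i,j)\in D$, consider the $\#D$ linear forms
\begin{equation}\label{eq:forms}
Q\mapsto x_{ij}\,\chi_j(Q)
\end{equation}
on $\Lambda$. Their determinant in a fixed basis of $\Lambda$ is multilinear in the $x_{ij}$, and alternating in those with the same $j$. It therefore defines a linear functional $\ell_a$ on $\bigotimes_j\bigwedge^{\#D_j}\CC^k$.

Write $Q=[Q'\mid Q'']$ with $Q''$ square. Near $P^a$, the variety $\hat X_D$ is defined by the entries of $(Q'')^{-1}Q'$ in the positions of $D$. The differential of this matrix at $P^a$ is $Q\mapsto g(Q'-Q''A)$, whose $(i,j)$ entry is $g_i\chi_j(Q)$. Transversality thus says that $\ell_a(\xi_{U^a})\ne0$.

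Now let $b\ne a$, allowing $b=0$, and let $(x_{ij})_{i\in D_j}$ be a basis of $U^b_j$ for each $j$. Compatibility gives $x_{ij}\chi_j(P^b)=0$. So all the forms \eqref{eq:forms} vanish on the nonzero vector $P^b-P^a\in\Lambda$, and $\ell_a(\xi_{U^b})=0$.

Applying $\ell_1,\ldots,\ell_N$ to a linear relation among $\xi_{U^0},\ldots,\xi_{U^N}$ shows that its last $N$ coefficients vanish. As $\xi_{U^0}\ne0$, so does the first.
\end{proof}

\subsection{Configurations for Rothe diagrams}

The variety $\mathcal G$ in the next proof is a Bott--Samelson variety, of the kind used to resolve $\cF_D$ in \cite{magyar}.

\begin{lem}\label{lem:lift}
Every full rank matrix $P$ with rowspan in $Y_{D(w)}$ is compatible with some member of $\cF_{D(w)}$.
\end{lem}

\begin{proof}
Both $I_{pq}$ and $R_{pq}$ increase with $p$ and decrease with $q$. Let $\mathcal G$ be the variety of arrays $(U_{pq})_{0\le p,q\le n}$ of subspaces of $\CC^n$ which increase with $p$, decrease with $q$, and satisfy $\dim U_{pq}=\#I_{pq}$. Column $j$ of $D(w)$ is $I_{w^{-1}(j)-1,j}$, so to an array we attach the tuple with $U_j=U_{w^{-1}(j)-1,j}$.

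We first show that this tuple lies in $\cF_{D(w)}$. Choose the $U_{pq}$ in lexicographic order of $(p,q)$, starting from $U_{0q}=0$ and putting $U_{p,-1}=\CC^n$. At each step the only condition is $U_{p-1,q}\subseteq U_{pq}\subseteq U_{p,q-1}$, and the outer two spaces are already nested. Hence $\mathcal G$ is a tower of Grassmann bundles, and is irreducible. So is the vector bundle over $\mathcal G$ of matrices $g$ with $g_i\in U_{i,w(i)-1}$ for all $i$. The open subset where $g$ is invertible is nonempty, as one sees from coordinate subspaces, so it is dense. There $U_{pq}$ contains $\langle g_i:i\in I_{pq}\rangle$, and so equals it. The attached tuple is then $U(g)$, which proves the claim.

Next we build an array with $U_{pq}\subseteq K_{pq}:=\{x:xP\in R_{pq}\}$. By \eqref{eq:Yw}, $\dim K_{pq}\ge\#I_{pq}$. Start with $U_{0q}=U_{pn}=0$ and proceed by increasing $p$, and for each $p$ by decreasing $q$. The spaces $U_{p-1,q}$ and $U_{p,q+1}$ lie in $K_{pq}$ and both contain $U_{p-1,q+1}$. Their sum therefore has dimension at most
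\[
\#I_{p-1,q}+\#I_{p,q+1}-\#I_{p-1,q+1}=\#(I_{p-1,q}\cup I_{p,q+1})\le\#I_{pq},
\]
and we can enlarge it inside $K_{pq}$ to get $U_{pq}$. Since $j\in J_{w^{-1}(j)-1,j}$, the tuple attached to this array is compatible with $P$.
\end{proof}

\begin{thm}\label{thm:criterion}
For any permutation $w$, we have $[X_{D(w)}]=\phi(F_w)$ if and only if $X_{D(w)}=Y_{D(w)}$.
\end{thm}

\begin{proof}
If $X_{D(w)}=Y_{D(w)}$, then $Y_{D(w)}\setminus\cA$ has smaller dimension than $X_{D(w)}$, so $Z'=0$ in Proposition~\ref{prop:degeneration}. Otherwise, apply Lemma~\ref{lem:lift} and Proposition~\ref{prop:strict} to any point of $Y_{D(w)}\setminus X_{D(w)}$.
\end{proof}

\begin{cor}\label{cor:patterns}
If $[X_{D(w)}]=\phi(F_w)$, then $D(w)$ has no forbidden subdiagram, and the same equality holds for every pattern of $w$. There is a constant $C$ such that equality holds for at most $C^n$ permutations in $S_n$.
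\end{cor}

\begin{proof}
The Rothe diagram of a pattern of $w$ is a subdiagram of $D(w)$. So the first two assertions follow from Theorem~\ref{thm:criterion} and Lemmas~\ref{lem:hereditary} and \ref{lem:dense}. In particular $w$ avoids $21436587$. By the Marcus--Tardos theorem \cite{mt}, the number of permutations avoiding a fixed pattern grows at most exponentially.
\end{proof}

\section{Series-parallel diagrams}

Let $D_1*D_2$ be obtained from $D_1\cdot D_2$ by adding every cell lying in a row of $D_1$ and a column of $D_2$. Empty rows and columns of the ambient rectangles count here.

\begin{defn}
A diagram is \emph{series-parallel} if it can be built from the empty diagrams in the $1\times0$ and $0\times1$ rectangles using $\cdot$, $*$, and permutations of rows and columns. A \emph{shape} is a diagram whose rows and columns can be permuted to give a partition, or equivalently one with no subdiagram $(1)\cdot(1)$.
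\end{defn}

Every shape is series-parallel: it has a full row or an empty column, which can be split off as the first factor of a $*$ product. Rothe diagrams of vexillary ($2143$-avoiding) permutations are shapes. The direct sum and the skew sum of $w_1$ and $w_2$ have Rothe diagrams $D(w_1)\cdot D(w_2)$ and $D(w_1)*D(w_2)$, the latter up to the order of the columns. So the following theorem includes the statement in the introduction.

\begin{thm}\label{thm:ADE}
A series-parallel diagram $D$ satisfies $X_D=Y_D$ if and only if it has no forbidden subdiagram. If moreover $D=D(w)$, these conditions are equivalent to $[X_{D(w)}]=\phi(F_w)$.
\end{thm}

The four obstructions all occur. After deleting empty rows and columns, they are the Rothe diagrams of the direct sums
\begin{gather*}
21\times21\times21\times21,\qquad 321\times321\times321,\\
4321\times4321\times3412,\qquad 654321\times563412\times456123 .
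\end{gather*}

\subsection{Thin subdiagrams of shapes}

For a shape $\lambda$ and $r\geq 0$, let $h_\lambda(r)$ be the largest number of cells in an $r$-thin subdiagram of $\lambda$.

\begin{lem}\label{lem:thin}
Let $\lambda$ be a shape.
\begin{enumerate}[(a)]
\item An $r$-thin partition has at most $\binom r2$ cells. If it has at most $s$ distinct parts, it has at most $\frac{s}{2(s+1)}r^2$ cells.
\item If $a,b\ge0$ and $a+b\le r$, then $h_\lambda(r)\le h_\lambda(r-a)+h_\lambda(r-b)+ab$.
\end{enumerate}
\end{lem}

\begin{proof}
Given an $r$-thin partition $\mu$, form the graph on $[r]$ with an edge $\{i,r+1-j\}$ for each cell $(i,j)$. As $i<r+1-j$, distinct cells give distinct edges, so $|\mu|\le\binom r2$. Suppose $t_0<\cdots<t_l$ is a clique. Then column $r+1-t_{i+1}$ meets row $t_i$ but not row $t_{i+1}$, so $\mu$ has at least $l$ distinct parts. Tur\'an's theorem now gives (a).

The edges inside a set $T\subseteq[r]$ correspond to the subdiagram of $\mu$ with rows in $T$ and columns in $r+1-T$. This subdiagram is $\#T$-thin, since for each of its blocks $I$ and $r+1-J$ are disjoint subsets of $T$. Now take disjoint subsets of $[r]$ of sizes $a$ and $b$. Every edge avoids the first, avoids the second, or joins the two. This gives (b).
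\end{proof}

\begin{lem}\label{lem:three}
If $\lambda^1,\lambda^2,\lambda^3$ are shapes and $\lambda^1\cdot\lambda^2\cdot\lambda^3$ has no forbidden subdiagram, then $h_{\lambda^1}(r)+h_{\lambda^2}(r)+h_{\lambda^3}(r)<r^2$ for all $r\ge1$.
\end{lem}

\begin{proof}
Suppose the $\lambda^i$ have $r$-thin subdiagrams $\mu^i$, arranged as partitions, of total size at least $r^2$. Let $\mu^i$ have $s_i$ distinct parts, ordered so that $s_1\ge s_2\ge s_3$. Note that $\mu^i$ has the staircase $(s_i,\ldots,1)$ as a subdiagram. We use Lemma~\ref{lem:thin}(a) throughout.

We have $|\mu^3|\ge r^2-2\binom r2=r$. Since $\mathsf E_6$ does not occur, $\mu^3$ is an $a\times b$ rectangle. As $a+b\le r\le ab$, both sides are at least $2$. Since $\mathsf E_7$ does not occur, $s_2\le2$. The inequality $\binom r2+\frac14r^2+\frac14r^2<r^2$ forces $s_2=2$, and then $\frac25+\frac13+\frac14<1$ forces $s_1\ge5$. If $\min(a,b)=2$, the total size is at most
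\[
\binom r2+\frac{r^2}3+2(r-2)=r^2-\frac{r^2-9r+24}{6}<r^2 .
\]
So $a,b\ge3$.

Write $\mu^2=((b_1+b_2)^{a_1},b_1^{a_2})$ with $a_1,a_2,b_1,b_2\ge1$. Thinness says that $a_2$ and $b_2$ are at most $c=r-a_1-b_1$. Since $\mathsf E_8$ does not occur, one of $a_1,a_2,b_1,b_2$ equals $1$. To bound $|\mu^2|=a_1b_1+a_1b_2+a_2b_1$, we may assume by symmetry that $a_1=1$ or $a_2=1$. In these two cases we get, respectively,
\[
|\mu^2|\le(b_1+1)(c+1)-1\qquad\text{and}\qquad|\mu^2|\le(a_1+1)(r-a_1)-1 .
\]
In each product the two factors sum to $r+1$. The total size is therefore at most $\binom r2+\frac14(r+1)^2-1+\frac14r^2=r^2-\frac34$, a contradiction.
\end{proof}

\subsection{Bordered matrices}

For $r\ge0$, let $\cB_r(D)$ be the set of tuples $(\eta,u,v,\theta)\in M_{r,r}\times M_{k,r}\times M_{r,m}\times\CC^D$ such that
\begin{equation}\label{eq:border}
\rank\begin{bmatrix}\eta&v_J\\u_I&\theta_{I,J}\end{bmatrix}\le r
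\end{equation}
for every block $(I,J)$ of $D$. Here $u_I$ denotes the rows $I$ of $u$, and $v_J$ the columns $J$ of $v$.

Where $\eta$ is invertible, these conditions say that $\theta$ agrees with $u\eta^{-1}v$ on $D$. This open subset of $\cB_r(D)$ is thus irreducible of dimension $N_r(D)=r^2+r(k+m)$. Define
\[
f_D(r)=N_r(D)-\dim\{(\eta,u,v,\theta)\in\cB_r(D):\eta=0\},
\]
so that $f_D(0)=0$.

\begin{lem}\label{lem:fibre}
The fibre of $\cB_r(D)$ over a matrix $\eta$ of rank $r-c$ has dimension $r(k+m)+c^2-f_D(c)$. Hence the locus where $\rank\eta=r-c$ has dimension $N_r(D)-f_D(c)$.
\end{lem}

\begin{proof}
After changing bases, $\eta$ is the direct sum of an identity matrix and the $c\times c$ zero matrix. Split $u$ into $u',u''$ and $v$ into $v',v''$ accordingly. Taking Schur complements, \eqref{eq:border} becomes the condition that $(0,u'',v'',\theta-u'v'|_D)\in\cB_c(D)$, with $u'$ and $v'$ arbitrary. This gives the first claim. The second follows because the matrices of rank $r-c$ have codimension $c^2$ in $M_{r,r}$.
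\end{proof}

\begin{lem}\label{lem:irreducible}
If $\cB_r(D)$ is irreducible for every $r$, then $X_D=Y_D$.
\end{lem}

\begin{proof}
Take $V\in Y_D$ and let $r=\dim(V\cap W)$. Consider the tuples $(\eta,u,v,\theta)$ in which $\theta$ is a full $k\times m$ matrix, and both $\left[\begin{smallmatrix}\eta\\u\end{smallmatrix}\right]$ and $[\eta\mid v]$ have rank $r$. On this open set,
\[
\Psi(\eta,u,v,\theta)=\{(yv+x\theta,\ x): y\in\CC^r,\ x\in\CC^k,\ y\eta+xu=0\}
\]
defines a morphism to $\Gr_k(k+m)$. The intersection of this subspace with $R_{I,J}$ is isomorphic to the left kernel of the matrix in \eqref{eq:border}. By Lemma~\ref{lem:blocks}, $\Psi^{-1}(Y_D)$ is therefore open in the product of $\cB_r(D)$ and an affine space. So the points with $\eta$ invertible are dense in it. At these points $\Psi=\rowspan\,[\theta-u\eta^{-1}v\mid I_k]\in X_D^\circ$. Thus every point of $Y_D$ in the image of $\Psi$ lies in $X_D$.

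Finally, $V$ is in the image. Let $V'$ be its projection to the last $k$ coordinates. Take $\eta=0$, let the rows of $v$ be a basis of $V\cap W$, let $u$ have left kernel $V'$, and choose $\theta$ with $(x\theta,x)\in V$ for all $x\in V'$.
\end{proof}

\begin{lem}\label{lem:shape}
If $\lambda$ is a shape, then $f_\lambda(r)\ge r^2-h_\lambda(r)$.
\end{lem}

\begin{proof}
Arrange $\lambda$ as a partition. A point of $\cB_r(\lambda)$ is a filling $\left[\begin{smallmatrix}\eta&v\\u&\theta\end{smallmatrix}\right]$ of a larger partition. Lower triangular matrices act on such fillings from the left and upper triangular ones from the right, preserving the ranks of northwest rectangles. So the locus $\eta=0$ in $\cB_r(\lambda)$ is a union of orbits.

By Gaussian elimination, each orbit contains a filling by $0$'s and $1$'s with at most one $1$ in each row and column; call these $1$'s rooks. Say that a cell is \emph{attacked} if there is a rook weakly above it in its column or weakly left of it in its row. Computing the tangent space shows that the dimension of the orbit is the number of attacked cells. We must bound this number by $r(k+m)+h_\lambda(r)$. We know that no cell of $\eta$ is attacked, and that every northwest rectangle in the filling holds at most $r$ rooks.

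Let $I_0\subseteq[k]$ index the rows of $u$ containing a rook, and $J_0\subseteq[m]$ the columns of $v$ containing one. A block $(I,J)$ of $\mu=\lambda\cap(I_0\times J_0)$ yields $\#I+\#J$ rooks in one northwest rectangle. Hence $\mu$ is $r$-thin, and has at most $h_\lambda(r)$ cells.

Charge each attacked cell of $u$ to its row, and each attacked cell of $v$ to its column. Charge an attacked cell $(i,j)\in\lambda\setminus\mu$ to its row if $i\notin I_0$ and there is a rook weakly above it. Otherwise $j\notin J_0$ and there is a rook weakly left of it, and we charge it to its column.

A row in $I_0$ is charged only for cells of $u$, so at most $r$ times. The cells charged to any other row have distinct rooks weakly above them, all in one northwest rectangle, so again there are at most $r$. The same argument applies to columns. Thus at most $r(k+m)$ cells outside $\mu$ are attacked.
\end{proof}

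\begin{lem}\label{lem:operations}
Suppose $\cB_r(D_1)$ and $\cB_r(D_2)$ are irreducible for every $r$.
\begin{enumerate}[(a)]
\item If $D=D_1\cdot D_2$, then $f_D(r)=f_{D_1}(r)+f_{D_2}(r)-r^2$. If this is positive for all $r\ge1$, then every $\cB_r(D)$ is irreducible.
\item If $D=D_1*D_2$, then every $\cB_r(D)$ is irreducible, and
\[
f_D(r)\ge\min\{f_{D_1}(r-a)+f_{D_2}(r-b)+ab: a,b\ge0,\ a+b\le r\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $\cB=\cB_r(D_1)\times\cB_r(D_2)$ is irreducible of dimension $N_r(D)+r^2$. Write $(\eta_i,u_i,v_i,\theta_i)$ for the coordinates on its factors.

(a) Here $\cB_r(D)$ is cut out of $\cB$ by the $r^2$ equations $\eta_1=\eta_2$. This gives the formula, and shows that every component has dimension at least $N_r(D)$. If $f_D$ is positive on the positive integers, then by Lemma~\ref{lem:fibre} every component meets the irreducible open set where $\eta$ is invertible.

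(b) Define $\pi:\cB\to\cB_r(D)$ by
\[
\begin{bmatrix}\eta&v\\u&\theta\end{bmatrix}=
\left[\begin{array}{c|cc}\eta_1\eta_2&v_1&\eta_1v_2\\\hline u_1\eta_2&\theta_1&u_1v_2\\u_2&&\theta_2\end{array}\right].
\]
A block of $D$ uses only rows of $D_1$, or only columns of $D_2$. In the first case the column space of its matrix \eqref{eq:border} lies in that of the corresponding matrix for $D_1$. In the second case the same holds for row spaces and $D_2$. So $\pi$ is well defined.

Given a point of $\cB_r(D)$, let $T$ be the matrix \eqref{eq:border} formed from all rows of $D_1$ and all columns of $D_2$. As $\rank T\le r$, we can write $T=\left[\begin{smallmatrix}\eta_1\\u_1\end{smallmatrix}\right][\eta_2\mid v_2]$ with both factors of the same rank as $T$. The first factor then has the same column space as $T$. So the condition for a block $(I,J)$ of $D_1$ follows from the condition for the block of $D$ obtained by adding all columns of $D_2$ to $J$. The symmetric statement holds for $D_2$. Hence $\pi$ is surjective.

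It follows that $\cB_r(D)$ is irreducible of dimension $N_r(D)$, and that every fibre of $\pi$ has dimension at least $r^2$. Therefore $f_D(r)$ is at least the codimension in $\cB$ of the locus $\eta_1\eta_2=0$. Among pairs of matrices of ranks $a$ and $b$, those with product zero exist only if $a+b\le r$, and then have codimension $ab$. By Lemma~\ref{lem:fibre}, the part of $\cB$ lying over them has codimension $f_{D_1}(r-a)+f_{D_2}(r-b)+ab$.
\end{proof}

\subsection{The classification}

The induction requires a statement with an auxiliary shape.

\begin{prop}\label{prop:induction}
Let $D$ be series-parallel and let $\lambda$ be a shape, possibly empty, such that $D\cdot\lambda$ has no forbidden subdiagram. Then every $\cB_r(D)$ is irreducible, and $f_D(r)>h_\lambda(r)$ for all $r\ge1$.
\end{prop}

\begin{proof}
We induct on $k+m$. If $k+m=1$, then $\cB_r(D)$ is an affine space and $f_D(r)=r^2>\binom r2\ge h_\lambda(r)$. Otherwise $D$ is built from smaller series-parallel diagrams $D_1$ and $D_2$, and the proposition holds for $(D_1,\lambda)$ and $(D_2,\lambda)$.

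Suppose $D=D_1*D_2$. If $r\ge1$ and $a+b\le r$, then at least one of $r-a$ and $r-b$ is positive. By Lemma~\ref{lem:thin}(b),
\[
f_{D_1}(r-a)+f_{D_2}(r-b)+ab>h_\lambda(r-a)+h_\lambda(r-b)+ab\ge h_\lambda(r).
\]
Lemma~\ref{lem:operations}(b) completes this case.

Suppose $D=D_1\cdot D_2$. Since $\mathsf D_4$ does not occur, one factor is a shape, say $D_2$. Lemmas~\ref{lem:shape} and \ref{lem:operations}(a) give
\begin{equation}\label{eq:parallel}
f_D(r)\ge f_{D_1}(r)-h_{D_2}(r).
\end{equation}
This is positive for $r\ge1$, by induction applied to $(D_1,D_2)$. So every $\cB_r(D)$ is irreducible, and we are done if $\lambda$ has no cells. If $D_2$ has no cells, then \eqref{eq:parallel} gives $f_D(r)\ge f_{D_1}(r)>h_\lambda(r)$. If both have cells, then $D_1$ is also a shape, because $\mathsf D_4$ does not occur in $D_1\cdot D_2\cdot\lambda$. In that case Lemmas~\ref{lem:shape} and \ref{lem:three} give $f_D(r)\ge r^2-h_{D_1}(r)-h_{D_2}(r)>h_\lambda(r)$.
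\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ADE}]
If $D$ has a forbidden subdiagram, then $X_D\ne Y_D$ by Lemmas~\ref{lem:hereditary} and \ref{lem:dense}. If not, then Proposition~\ref{prop:induction} with $\lambda$ empty and Lemma~\ref{lem:irreducible} give $X_D=Y_D$. The last assertion is Theorem~\ref{thm:criterion}.
\end{proof}

\begin{ex}\label{ex:zigzag}
The series-parallel hypothesis cannot be dropped. Let $w=3\,1\,5\,2\,7\,4\,9\,6\,(10)\,8$. With empty rows and columns removed, $D(w)$ is the zigzag $\{(i,j)\in[5]\times[5]:j-i\in\{0,1\}\}$. It has no subdiagram $\mathsf D_4$, and it has too few rows to contain the other forbidden diagrams. But it is $3$-thin with nine cells, so $[X_{D(w)}]\ne\phi(F_w)$.
\end{ex}

\section{Bounds on individual coefficients}

For a complete flag $E_\bullet$ in $\CC^{k+m}$ and a partition $\lambda\subseteq[k]\times[m]$, let
\[
\Omega_\lambda(E_\bullet)=\{V:\dim(V\cap E_{\lambda_{k+1-i}+i})\ge i\text{ for }i\in[k]\}.
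\]
This Schubert variety has dimension $|\lambda|$, and its class is dual to $\sigma_\lambda$. Its multiplicity at the point $E_k$ is the determinant $\mult(\lambda)$ of the introduction. This formula is recorded in \cite{rz}, where it is attributed to Weyman; see also \cite{lw,krattenthaler}.

Write $[X_D]=\sum c_\lambda(D)\sigma_\lambda$, summing over the partitions of $\#D$ that fit in the rectangle.

\begin{thm}\label{thm:bounds}\leavevmode
\begin{enumerate}[(a)]
\item For every diagram $D$ we have $c_\lambda(D)\le\mult(\lambda)$. Equality holds for all $\lambda$ if no two cells of $D$ share a row or a column.
\item If $F_w=\sum a_\lambda s_\lambda$, then $\min(a_\lambda,1)\le c_\lambda(D(w))\le\min(a_\lambda,\mult(\lambda))$.
\end{enumerate}
\end{thm}

\begin{proof}
By Kleiman's transversality theorem \cite{kleiman}, $c_\lambda(D)$ is the number of points of $X_D^\circ\cap\Omega_\lambda(E_\bullet)$ for a general flag.

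(a) Fix a flag $E^0_\bullet$ with $E_k^0=\langle e_{m+1},\ldots,e_{m+k}\rangle$. The maps which scale $W$ and fix $E_k^0$ pointwise preserve this flag. So $C=\Omega_\lambda(E^0_\bullet)\cap\cA$ is a cone with vertex $0$, and its degree is its multiplicity there, namely $\mult(\lambda)$. The stabilizer of $W$ is transitive on the flags with $E_k\cap W=0$, and acts on $\cA$ by the maps $A\mapsto gAg'-B$. Hence $c_\lambda(D)$ is the number of $A\in C$ with
\[
(gAg')_{ij}=B_{ij}\qquad\text{for all }(i,j)\in D,
\]
where $g\in\GL_k$, $g'\in\GL_m$ and $B\in M_{k,m}$ are general. By B\'ezout's theorem this is at most $\deg C$.

If the cells of $D$ lie in distinct rows and columns, the left sides are linear forms $A\mapsto xAy$ whose vectors $x,y$ are general and chosen independently. A general form of this kind vanishes identically on none of any finite list of nonzero cones. So each form in turn lowers the dimension by one, and their only common zero on $C$ is $0$. They therefore define a finite map $C\to\CC^D$ of degree $\deg C$, whose general fibre has $\deg C$ points.

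(b) The inequality $c_\lambda(D(w))\le a_\lambda$ is Pawlowski's theorem, recovered in Proposition~\ref{prop:degeneration}. With (a) it gives the upper bound.

Suppose $a_\lambda>0$. Since $[\Sigma_w]=\phi(F_w)$, Kleiman's theorem gives a flag for which $\Omega_\lambda(E_\bullet)$ meets $O_w$ transversely at a smooth point. Acting by $B_-\times B_+$, we may assume this point is $\dot w$, where the tangent space of $O_w$ is $X_{D(w)}^\circ$. Translating by $-\dot w$ gives a flag whose Schubert variety meets $X_{D(w)}^\circ$ transversely at $0$. This intersection point persists for all nearby flags, so $c_\lambda(D(w))\ge1$.
\end{proof}

If $\lambda$ is a rectangle, then $\Omega_\lambda(E_\bullet)$ is a Grassmannian and $\mult(\lambda)=1$. In this case $c_\lambda(D(w))=\min(a_\lambda,1)$ for every $w$.

\begin{ex}
Let $w=2143\cdots(2d)(2d-1)$, so that $D(w)$ consists of $d$ cells on the diagonal and $F_w=s_1^d$. Then $[X_{D(w)}]=\sum_{\lambda\vdash d}\mult(\lambda)\sigma_\lambda$. For $d=4$ this agrees with the computer calculation in \cite{paw}. For $d=5$ it gives
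\[
\sigma_5+4\sigma_{41}+2\sigma_{32}+6\sigma_{311}+2\sigma_{221}+4\sigma_{2111}+\sigma_{11111}=\sigma_1^5-3\sigma_{32}-3\sigma_{221}.
\]
The determinant $\mult(\lambda)$ counts families of nonintersecting lattice paths \cite{krattenthaler}, so it is at most the product of its diagonal entries, and hence at most $2^d$. On the other hand $\sum a_\lambda^2=d!$. So the largest ratio $a_\lambda/c_\lambda(D(w))$ grows faster than any exponential in $d$.
\end{ex}

\end{document}
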